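\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\newtheorem{rem}{Remark}

\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\rE}{{\rm E}}
\newcommand{\bX}{{\bf X}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A short proof of the R\'enyi bound for universally composable privacy amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hayashi bounded the $L_1$ distance between the output of a universal$_2$ hash function and a uniform random number in terms of the R\'enyi entropy of order $1+s$, $s\in[0,1]$.
We prove this bound by expanding one square and applying H\"older's inequality once.
The proof uses no leftover hash lemma, smoothing, interpolation theorem, or optimization of a parameter.
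It holds under the original hypotheses and gives the coefficient $2^{(1-s)/(1+s)}\le 2$ in place of $3$.
We also give a short proof of the converse bound that makes the exponent tight, and we deduce the bound for secret key generation.
\end{abstract}

\section{Introduction}
Universal$_2$ hash functions \cite{CW} convert a biased or partly leaked random number into a shorter one that is nearly uniform.
The leftover hash lemma \cite{BBCM,HILL} measures the quality of this conversion by the R\'enyi entropy of order $2$.
For independent and identically distributed (i.i.d.) sources, that entropy does not give the right exponent at high key rates.
The main theorem of Hayashi \cite[Theorem 1]{Hay} removes this defect by allowing every order between $1$ and $2$.
The purpose of this paper is to simplify its proof.

The existing proofs start from an $L_2$ estimate for the hashed source.
They then reach the order $1+s$ by modifying the source or by interpolation.
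We leave the source as it is and look at the best test for distinguishing the output from a uniform random number.
Each input symbol contributes some advantage to this test.
The universal$_2$ condition says that certain vectors attached to the symbols have pairwise non-positive inner products.
For this reason, the squares of the positive advantages sum to at most the size of the output alphabet.
H\"older's inequality then gives the theorem.

Section \ref{s2} fixes the notation.
Subsection \ref{s3a} contains the whole proof of the main theorem (Theorem \ref{thm1}).
Subsection \ref{s3b} treats the converse part, and Subsection \ref{s3c} compares our proof with the earlier ones.
Section \ref{s4} adds an eavesdropper.
In the Appendix, a different choice of test lowers the coefficient further.

\subsection*{Relation with earlier work}
Hayashi's proof \cite{Hay} uses Renner's smoothing \cite{Ren}.
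Dupuis \cite{Dup} gave a proof by complex interpolation, and the coefficient $2^{(1-s)/(1+s)}$ appears there.
Regula and Tomamichel \cite{RT} strengthened that result by a new form of smoothing.
The closest work is by Regula and Cheng \cite{RC}.
They rewrite the smoothed bound of \cite{RT}, by convex duality, as an optimization over tests with a quadratic constraint, and they observe that this form simplifies the derivation of R\'enyi bounds.
Thus the testing form and its use for R\'enyi bounds are theirs.
Our contribution is to write down one admissible test explicitly and to verify its constraint in one line, so that both the smoothing and the duality disappear.
The papers \cite{Dup,RT,RC} also cover quantum side information, which we do not treat.

The tools are classical.
Analyzing an extractor through the inputs that bias a fixed test is the list-decoding viewpoint of Trevisan \cite{Tre} and of Ta-Shma and Zuckerman \cite{TZ}; the latter paper identifies the leftover hash lemma with the Johnson bound.
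Vectors with non-positive inner products occur in geometric proofs of the Johnson bound \cite{GS}.
The square that we expand is the one in the usual proof of Bessel's inequality.

\section{Preliminaries}\label{s2}
Let $\cA$ be a finite set and $\cM=\{1,\ldots,M\}$.
Let $P$ be a sub-distribution on $\cA$, that is, $P(a)\ge0$ and $P(\cA)\le1$.
Logarithms are natural, and $[x]_+:=\max\{x,0\}$.
The R\'enyi entropy of order $1+s$ enters only through
\begin{align*}
e^{-\frac{sH_{1+s}(A|P)}{1+s}}=\|P\|_{1+s}:=\Bigl(\sum_a P(a)^{1+s}\Bigr)^{\frac1{1+s}},
\end{align*}
and we use this formula also at $s=0$.
For $f:\cA\to\cM$, put $P^{f(A)}(m):=P(f^{-1}(m))$.
As in \cite{Hay}, the deviation from uniformity is
\begin{align*}
d_1(P^{f(A)}):=\sum_{m\in\cM}\Bigl|P^{f(A)}(m)-\frac{P(\cA)}{M}\Bigr|.
\end{align*}
The hash function $f_\bX:\cA\to\cM$ is selected by a random variable $\bX$ that is independent of the source.
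For random functions $g,h:\cM\to\mathbb{R}$ determined by $f_\bX$, we write
\begin{align*}
\ip{g}{h}:=\rE_\bX\sum_{m\in\cM}g(m)h(m),\qquad \|g\|^2:=\ip{g}{g}\ge0.
\end{align*}

\section{Uniform random number generation}
\subsection{Direct part}\label{s3a}
The only assumption on the hash function is the following.

\begin{condition}[Universal$_2$]\label{C1}
$\Pr\{f_\bX(a)=f_\bX(b)\}\le 1/M$ whenever $a\ne b$.
\end{condition}

\begin{thm}\label{thm1}
Under Condition \ref{C1}, for every sub-distribution $P$ and every $s\in[0,1]$,
\begin{align}
\rE_\bX\, d_1(P^{f_\bX(A)})\le 2^{\frac{1-s}{1+s}}\,M^{\frac{s}{1+s}}\,e^{-\frac{sH_{1+s}(A|P)}{1+s}}.\label{main}
\end{align}
\end{thm}

Hayashi's theorem is (\ref{main}) with the larger coefficient $3$.
The case $s=1$ is the $L_1$ form of the leftover hash lemma.

\begin{IEEEproof}
Define $v_a(m):=\one\{f_\bX(a)=m\}-1/M$. Then
\begin{align}
\ip{v_a}{v_b}=\Pr\{f_\bX(a)=f_\bX(b)\}-\frac1M\le\one\{a=b\}.\label{gram}
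\end{align}
The function $\Delta:=\sum_aP(a)v_a$ equals $P^{f_\bX(A)}-P(\cA)/M$.
Let $g(m)\in\{1,-1\}$ be the sign of $\Delta(m)$, with $g(m)=1$ when $\Delta(m)=0$, and put $u_a:=[\ip{g}{v_a}]_+$.
Since $\sum_m|v_a(m)|\le2$, we have $0\le u_a\le2$. Also,
\begin{align}
\rE_\bX\, d_1(P^{f_\bX(A)})=\ip{g}{\Delta}\le\sum_aP(a)u_a.\label{test}
\end{align}
This settles $s=0$.
Since $\|g\|^2=M$, $u_a\ip{g}{v_a}=u_a^2$, and $u_au_b\ge0$, (\ref{gram}) gives
\begin{align}
0\le\Bigl\|g-\sum_au_av_a\Bigr\|^2\le M-2\sum_au_a^2+\sum_au_a^2,
\qquad\text{i.e.,}\qquad \sum_au_a^2\le M.\label{square}
\end{align}
For $s>0$, put $t:=\frac{s}{1+s}\le\frac12$.
H\"older's inequality, the bound $u_a^{1/t}\le2^{1/t-2}u_a^2$, and (\ref{square}) yield
\begin{align}
\sum_aP(a)u_a\le\|P\|_{1+s}\Bigl(\sum_au_a^{1/t}\Bigr)^{t}\le 2^{1-2t}M^t\|P\|_{1+s}.\label{holder}
\end{align}
Together with (\ref{test}), this is (\ref{main}).
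\end{IEEEproof}

Now let $P$ be a probability distribution, and let $A_n$ obey its $n$-fold product $P^n$.
For $R>0$, let $f_{\bX,n}$ be universal$_2$ with $M_n=\lfloor e^{nR}\rfloor$ outputs.
Because $\|P^n\|_{1+s}=\|P\|_{1+s}^n$, Theorem \ref{thm1} implies
\begin{align}
\liminf_{n\to\infty}\frac{-1}{n}\log\rE_\bX\, d_1(P^{f_{\bX,n}(A_n)})
\ge e(R):=\max_{0\le s\le1}\frac{sH_{1+s}(A|P)-sR}{1+s}.\label{exp}
\end{align}

\subsection{Converse part}\label{s3b}
A single test also suffices for the converse.
We use the same ensemble as \cite{Hay}, where it is called strongly universal$_2$.

\begin{condition}\label{C2}
The random variables $f_\bX(a)$, $a\in\cA$, are mutually independent and uniform on $\cM$.
\end{condition}

\begin{thm}\label{thm2}
Under Condition \ref{C2}, for every $\Omega\subset\cA$,
\begin{align*}
\rE_\bX\, d_1(P^{f_\bX(A)})\ge2\Bigl(1-\frac{|\Omega|}{M}\Bigr)P(\Omega).
\end{align*}
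\end{thm}

This implies \cite[Theorem 2]{Hay}, which gives the lower bound $(1-|\Omega|/M)^2P(\Omega)$ for $|\Omega|<M$.

\begin{IEEEproof}
Let $S:=f_\bX(\Omega)$. Since $\sum_m\Delta(m)=0$,
\begin{align*}
d_1(P^{f_\bX(A)})\ge2\sum_{m\in S}\Delta(m)=2\sum_aP(a)\Bigl(\one\{f_\bX(a)\in S\}-\frac{|S|}{M}\Bigr).
\end{align*}
For $a\in\Omega$, the expression in parentheses is at least $1-|\Omega|/M$.
For $a\notin\Omega$, its expectation is zero, because $f_\bX(a)$ is uniform and independent of $S$.
\end{IEEEproof}

Tightness of the exponent follows by the method of types, as in \cite{Hay}.
Let $P_{1+s}$ be the probability distribution proportional to $P^{1+s}$.
Write $H$ for the Shannon entropy and $D$ for the relative entropy.
The critical rate of \cite{Hay} is $H(P_2)$.

\begin{proposition}
Suppose that $R>0$, that $H(P_2)\le R\le H(P)$, and that each $f_{\bX,n}$ satisfies Condition \ref{C2}. Then
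\begin{align*}
\lim_{n\to\infty}\frac{-1}{n}\log\rE_\bX\, d_1(P^{f_{\bX,n}(A_n)})=e(R).
\end{align*}
\end{proposition}

\begin{IEEEproof}
By continuity, there is an $s\in[0,1]$ for which $Q:=P_{1+s}$ has entropy $R$.
Averaging the identity $\log Q(a)=(1+s)\log P(a)+sH_{1+s}(A|P)$ under $Q$ shows that
\begin{align*}
D(Q\|P)=\frac{sH_{1+s}(A|P)-sR}{1+s}\le e(R).
\end{align*}
Take types $Q_n\to Q$ supported in the support of $P$, and let $T_n\subset\cA^n$ be the set of sequences of type $Q_n$.
We have $(n+1)^{-|\cA|}e^{nH(Q_n)}\le|T_n|\le e^{nH(Q_n)}$, and each element of $T_n$ has probability $e^{-n(H(Q_n)+D(Q_n\|P))}$ \cite{CK}.
Choose $\Omega_n\subset T_n$ with $\min\{|T_n|,\lfloor M_n/2\rfloor\}=e^{nR+o(n)}$ elements.
Theorem \ref{thm2} gives
\begin{align*}
\rE_\bX\, d_1(P^{f_{\bX,n}(A_n)})\ge P^n(\Omega_n)=e^{-nD(Q\|P)+o(n)}.
\end{align*}
Combining this with (\ref{exp}) completes the proof.
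\end{IEEEproof}

Tightness below the critical rate, left open in \cite{Hay}, has since been established in \cite{RC,CGLQ}.

\subsection{Comparison with smoothing and interpolation}\label{s3c}
All the proofs compute a second moment from the collision probability; in ours this is (\ref{gram}) and (\ref{square}).
They differ in what else is needed.

The proof in \cite{Hay} converts the $L_2$ estimate into an $L_1$ estimate by the Schwarz and Jensen inequalities.
It then cuts the source at a threshold and applies a three-term triangle inequality.
Finally, it estimates the two parts of the source separately and chooses the threshold to balance them.
Here these steps are replaced by (\ref{test}) and (\ref{holder}).
The numbers $u_a$ do not depend on $s$, and there is nothing to balance.

The proof in \cite{Dup} passes between $L_1$ and $L_2$ by the Hadamard three-line theorem.
It needs the $L_2$ estimate for complex-valued inputs, and it obtains this for hash functions whose collision probability equals $1/M$ exactly.
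Here the corresponding step is the pointwise bound $u_a^{1/t}\le2^{1/t-2}u_a^2$.
Taking the positive part in the definition of $u_a$ makes the inequality in Condition \ref{C1} sufficient.

Without side information, the testing form of \cite[Lemma 8]{RC} reads
\begin{align}
\frac12\rE_\bX\, d_1(P^{f_\bX(A)})\le\max\Bigl\{\sum_aP(a)w_a\ \Big|\ 0\le w_a\le1,\ \sum_aw_a^2\le\frac M4\Bigr\}.\label{RC}
\end{align}
It is derived there by first invoking the smoothed leftover hash lemma of \cite{RT} and then dualizing the smoothing problem.
In our proof, (\ref{test}) and (\ref{square}) already show that $w_a=u_a/2$ witnesses (\ref{RC}).

\section{Secret key generation without communication}\label{s4}
Suppose that Eve holds a finite-valued random variable $E$ correlated with $A$, and that $\bX$ is independent of $(A,E)$.
Her distinguishability is
\begin{align*}
d_1(P^{f(A),E}|E):=\sum_{e}\sum_m\Bigl|P^{f(A),E}(m,e)-\frac{P^E(e)}{M}\Bigr|.
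\end{align*}
Apply Theorem \ref{thm1} to each sub-distribution $P^{A,E}(\cdot,e)$ and sum over $e$.
Under Condition \ref{C1}, this gives
\begin{align*}
\rE_\bX\, d_1(P^{f_\bX(A),E}|E)\le2^{1-2t}M^t\sum_e\Bigl(\sum_aP^{A,E}(a,e)^{\frac1{1-t}}\Bigr)^{1-t}
\qquad(0\le t\le\tfrac12).
\end{align*}
With coefficient $3$, this is the inequality of \cite[Section V-A]{Hay}, from which that paper derives its results on the wire-tap channel and on key distillation.

\section{Discussion}
We have proved Hayashi's bound for all universal$_2$ hash functions and all $s\in[0,1]$, using only the non-negativity of a square and H\"older's inequality.
The restriction $s\le1$ appears in one place: the exponent $1/t$ in (\ref{holder}) must be at least $2$.
The proof uses the fact that a product of non-negative numbers is non-negative.
The analogous statement fails for non-commuting operators, so we make no claim about quantum side information.

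\appendices
\section{A smaller coefficient}
Centering the test improves the coefficient of \cite{Dup} in the classical setting.

\begin{proposition}
In Theorem \ref{thm1}, the coefficient $2^{1-2t}$, where $t=\frac{s}{1+s}$, can be replaced by $2\,t^t(1-t)^{1-t}$, with $0^0:=1$.
\end{proposition}

\begin{IEEEproof}
Assume $s>0$, since the two coefficients agree at $s=0$.
Let $S:=\{m\,|\,\Delta(m)>0\}$ and $\sigma:=\rE_\bX|S|/M<1$.
Take $g(m):=\one\{m\in S\}-\sigma$, and define $u_a:=[\ip{g}{v_a}]_+$ as before.
Because $\Delta$ and each $v_a$ sum to zero over $\cM$,
\begin{align*}
\rE_\bX\, d_1(P^{f_\bX(A)})=2\ip{g}{\Delta}\le2\sum_aP(a)u_a,
\qquad u_a=[\Pr\{f_\bX(a)\in S\}-\sigma]_+\le1-\sigma.
\end{align*}
The expansion in (\ref{square}) now gives $\sum_au_a^2\le\|g\|^2=M\sigma(1-\sigma)$. Hence
\begin{align*}
\Bigl(\sum_au_a^{1/t}\Bigr)^t\le\bigl((1-\sigma)^{1/t-2}M\sigma(1-\sigma)\bigr)^t
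=M^t\sigma^t(1-\sigma)^{1-t}\le M^t\,t^t(1-t)^{1-t},
\end{align*}
since $\sigma^t(1-\sigma)^{1-t}$ is largest at $\sigma=t$.
H\"older's inequality finishes the proof.
\end{IEEEproof}

\begin{rem}
Strict concavity of the binary entropy gives $t^t(1-t)^{1-t}<4^{-t}$ for $0<t<\frac12$, so the improvement is strict for $0<s<1$.
At $s=\frac12$, the coefficient drops from about $1.26$ to about $1.06$.
\end{rem}

\end{document}
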